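# Chern-Simons Theory of Dark States without a Dissipative Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chern-Simons response has been derived for dissipatively stabilized Chern insulators in mean-field theory, assuming a dissipative gap that later work has called into question. We prove that Chern-Simons theory describes the complete Keldysh functional without either ingredient. The result holds for local two-dimensional Lindbladians with a compact strong symmetry group and a dark state whose parent Hamiltonian is gapped. It allows strong interactions, disorder and non-abelian gauge fields. For fields varying on a length $\ell$ and a time $\tau$, the error is $O(1/\tau+\tau/\ell^2)$. Both terms are optimal, and the topological theory can fail in the static limit.

*Introduction* – Engineered dissipation can hold a many-body system in a pure topological state, called a dark state [1]. Tonielli, Budich, Altland and Diehl [2] asked whether such a system shares the topological field theory of its equilibrium counterpart. For a model with a Chern insulator dark state they obtained an abelian Chern-Simons (CS) action. Their derivation uses a mean-field decoupling and a one-loop expansion in the gauge field. It relies on number conservation, purity and a dissipative gap. The field theory has since been extended to mixed Dirac states [3] and is reviewed in [4]. General theories of adiabatic Lindblad response [5] also start from a gapped Liouvillian.

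The gap assumption has become doubtful. Number conservation produces diffusive modes [6], and one-dimensional numerics show a Liouvillian gap that closes with system size [7]. At weak dissipation, hydrodynamic theory even predicts that excitations multiply and destabilize the dark state [8]. These works leave open whether the CS action survives beyond mean-field theory.

In this Letter we show that it becomes exact in a scaling limit, of the kind used for Hall fluids in [9]. For gauge fields $A_\pm$ on the two Keldysh branches, the generating functional obeys

$$
Z[A_+,A_-]=e^{iS_{\rm CS}[A_+]-iS_{\rm CS}[A_-]}+O(\eta),\qquad \eta=\frac1\tau+\frac{\tau}{\ell^2} \tag{1}
$$

(Theorem 1 below). This holds at finite flux, includes the cubic non-abelian term, and requires no assumption on how excitations relax. Theorem 2 shows that the window $1\ll\tau\ll\ell^2$ is sharp. To our knowledge, this is the first nonperturbative derivation of the full functional for a dissipative system.

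*Microscopic Lindblad model* – We work on $\mathbb Z^2$, with a bounded number of fermion modes or spins per site, and consider

$$
\partial_t\rho=-i[H,\rho]+\sum_\alpha\big(2L_\alpha\rho L_\alpha^\dagger-\{L_\alpha^\dagger L_\alpha,\rho\}\big),\qquad H=\sum_xh_x . \tag{2}
$$

A compact connected Lie group $G$ acts on each site by even unitaries $U_x(g)$. Their anti-Hermitian generators $q_x(X)$, $X\in\mathfrak g$, are uniformly bounded. For a $\mathfrak g$-valued function we put $Q(X)=\sum_xq_x(X(x))$. We impose four conditions.

*(i) Locality.* Each site carries one Hermitian $h_x$ and a bounded number of jump operators $L_\alpha$. All are even in the fermions and uniformly bounded. The tails of $L_\alpha$ decay exponentially, and those of $h_x$ faster than any power, uniformly in the site.

*(ii) Strong symmetry.* Every $L_\alpha$ and $h_x$ is invariant under global $G$ rotations.

*(iii) Dark state.* There is a $G$-invariant state $D$ with $L_\alpha D=h_xD=0$. The Hilbert space is generated from $D$ by even local operators. We write $\Pi=|D\rangle\langle D|$ and $\langle O\rangle=\langle D|O|D\rangle$.

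*(iv) Parent gap.* For some $\Delta>0$ and all even local $O$,

$$
\sum_\alpha\|L_\alpha OD\|^2\ge\Delta\,\|(1-\Pi)OD\|^2 . \tag{3}
$$

Condition (iv) says that $K=\sum_\alpha L_\alpha^\dagger L_\alpha=\sum_xk_x$ has a gap above $D$, where $k_x$ collects the terms at site $x$. For $H=0$, the operator $-K$ governs the coherences $|\phi\rangle\langle D|$. Thus (iv) concerns only part of the Liouvillian spectrum and is compatible with diffusion. Any symmetric local $H$ that leaves $D$ stationary can be regrouped to satisfy (iii) (Supplemental Material A).

We subtract the background charge, so that $\langle q_x(X)\rangle=0$. This removes an explicit phase linear in $A_0$. It preserves the commutation relations, since $\langle q_x([X,Y])\rangle=0$ by invariance.

A lattice version of the model of [2] meets all four conditions. Let $P$ be a translation-invariant band projector with an exponentially decaying kernel, and let $\bar P=1-P$. Label orbitals by $\mu$, and assume $0<P_{\mu\mu}<1$. Take $N$ flavors $\sigma$, so that $G=\mathrm U(N)$, and set

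$$
L_{\mu,1}=\sum_\sigma\psi^\dagger_{\mu\sigma}l_{\mu\sigma},\qquad L_{\mu,2}=\sum_\sigma\psi_{\mu\sigma}\bar l^{\,\dagger}_{\mu\sigma},\qquad l=\bar P\psi,\quad \bar l=P\psi . \tag{4}
$$

The dark state is the filled band $P$. Although $K$ is quartic, it satisfies (iv) (Supplemental Material D). Exponential tails are natural here, since finite range is excluded for gapped quadratic Lindbladians with a pure Chern state [10].

*Keldysh field theory* – Fix a smooth, compactly supported, $\mathfrak g$-valued profile $a$ on $\mathbb R^3$. For $\ell,\tau\ge1$ define

$$
A_0=\tau^{-1}a_0(t/\tau,x/\ell),\qquad A_i=\ell^{-1}a_i(t/\tau,x/\ell). \tag{5}
$$

This scaling keeps fluxes and holonomies fixed. Let $w_{yx}=\mathcal P\exp(-\int_x^yA)$ be the straight Wilson line, and put $W_x=\prod_yU_y(w_{yx})$. An operator $O$ attached to $x$ is minimally coupled by $O[A]=W_xOW_x^\dagger$. By (ii), this prescription is gauge covariant.

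The Keldysh functional is $Z[A_+,A_-]=\operatorname{Tr}\rho(t_f)$, where $\rho(t_i)=\Pi$ and

$$
\begin{aligned}
\partial_t\rho&=-M[A_+]\rho-\rho M[A_-]^\dagger+2\sum_\alpha L_\alpha[A_+]\rho L_\alpha[A_-]^\dagger,\\
M[A]&=Q(A_0)+iH[A]+K[A].
\end{aligned} \tag{6}
$$

The interval $[t_i,t_f]$ has length $O(\tau)$ and contains the support of the fields. In (6) we keep the terms $h_x$ and $L_\alpha$ from a finite region $\Lambda$ containing the disc of radius $\ell^3$, so all generators are bounded. All estimates are uniform in $\Lambda$. Constants depend only on the model and the profiles.

Expand (6) in records $\gamma$ of quantum jumps, as in [11]. This gives

$$
Z[A_+,A_-]=\int d\gamma\,\langle\Psi_\gamma[A_-]|\Psi_\gamma[A_+]\rangle .
$$

Here $\Psi_\gamma[A]$ arises from $D$ by evolution with $-M[A]$, interrupted by the jumps $\sqrt2L_\alpha[A]$ listed in $\gamma$. Trace preservation makes $\Psi[A]=(\Psi_\gamma[A])_\gamma$ a unit vector. Since $D$ is dark, $\Psi[0]$ is supported on the empty record, where it equals $D$. Hence

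$$
z[A]\equiv Z[A,0]=\langle D|\,\mathcal T e^{-\int M[A]dt}\,|D\rangle .
$$

Splitting $\Psi[A_\pm]$ into components parallel and orthogonal to $\Psi[0]$ yields

$$
\Big|Z[A_+,A_-]-z[A_+]\overline{z[A_-]}\Big|\le\sqrt{\big(1-|z[A_+]|^2\big)\big(1-|z[A_-]|^2\big)} . \tag{7}
$$

If $z$ is close to a phase, (7) controls everything that happens after a jump, including diffusion and any proliferation of excitations. To estimate $z$ we use the following lemma, which involves no gap.

**Lemma 1.** Let $\tilde L_\alpha(t)$ be finitely many bounded operators, let $\tilde K=\sum_\alpha\tilde L_\alpha^\dagger\tilde L_\alpha$, and let $J(t)$ be bounded and anti-Hermitian. Suppose that $\dot\phi=-(\tilde K+J)\phi$, that $\phi(t_i)=D$, and that

$$
(\tilde K-J)D=\sum_\alpha\tilde L_\alpha^\dagger r_\alpha+v \tag{8}
$$

for vectors $r_\alpha(t)$ and $v(t)$. Then

$$
\delta\equiv|1-\langle D|\phi(t_f)\rangle|\le\int dt\,\Big(\sum_\alpha\|r_\alpha\|^2+2\|v\|\Big).
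$$

*Proof.* The norm of $\phi$ decreases, and

$$
\int dt\sum_\alpha\|\tilde L_\alpha\phi\|^2=\tfrac12\big(1-\|\phi(t_f)\|^2\big)\le1-\|\phi(t_f)\|\le\delta .
$$

By (8), $\partial_t\langle D|\phi\rangle=-\sum_\alpha\langle r_\alpha|\tilde L_\alpha\phi\rangle-\langle v|\phi\rangle$. Integrating gives $\delta\le\frac12\int\sum_\alpha\|r_\alpha\|^2+\frac12\delta+\int\|v\|$. ∎

*Gauge theory* – The gauged jump operators need not have a common dark state. We construct an approximate one by quasi-adiabatic continuation [12], as is done in Hamiltonian many-body adiabatic theory [13].

Choose $f$ such that $\int f(s)e^{iEs}ds$ is smooth, real, odd, and equal to $1/E$ for $|E|\ge\Delta$. With the ungauged $K$ of the whole plane, define

$$
\mathcal R(O)=\int ds\,f(s)\,e^{iKs}Oe^{-iKs},\qquad\text{so that}\quad\mathcal R(O)D=K^{-1}(1-\Pi)OD .
$$

For a spatial one-form $A$, set

$$
T[A]=\sum_xT_x[A],\qquad T_x[A]=\sum_y\mathcal R\Big(\Big[q_y\Big(\int_x^yA\Big),k_x\Big]\Big). \tag{9}
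$$

The $T_x$ are anti-Hermitian and linear in $A$, and $\langle T_x\rangle=0$. For compactly supported $X$, condition (ii) gives $T[dX]=\mathcal R([Q(X),K])$. This implies the Ward identity

$$
T[dX]\,D=-Q(X)\,D . \tag{10}
$$

The combination $Q(X)+T[dX]$ is the dressed charge of [14,15].

We pass to the frame rotated by $e^T$, with $T=T[A(t)]$, and write $\tilde O=e^{-T}O[A]e^T$. In this frame $M$ becomes $\tilde K+i\tilde H+V$, where

$$
V=e^{-T}\partial_te^T+e^{-T}Q(A_0)e^T . \tag{11}
$$

Below, $\mathcal O(\varepsilon)$ denotes a family of quasi-local operators of size $\varepsilon$, concentrated on the area $\sim\ell^2$ occupied by the field. Supplemental Material A gives the precise definition.

**Lemma 2.** One has $\tilde L_\alpha-L_\alpha=\mathcal O(\ell^{-1})$. Moreover,

$$
\tilde L_\alpha D=\mathcal O(\ell^{-2})D,\qquad\tilde h_xD=\mathcal O(\ell^{-2})D,\qquad\langle\tilde h_x\rangle=\mathcal O(\ell^{-4}).
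$$

The gain of one power of $\ell$ arises because a locally constant vector potential is a pure gauge. Supplemental Material B proves Lemma 2 and combines it with Lemma 1 to give

$$
z[A]=\exp\Big(-\int dt\,\langle V\rangle\Big)+O(\eta). \tag{12}
$$

The form of $\eta$ has a simple interpretation. The fields $E\sim1/\ell\tau$ and $B\sim1/\ell^2$ cause jumps at a rate of order $E^2+B^2$ per area, within a space-time volume $\ell^2\tau$.

*Topological gauge theory* – It remains to evaluate the phase in (12). Its basic ingredient is the Berry curvature $\Omega(A,A')=\langle[T[A],T[A']]\rangle$ on the space of gauge fields.

**Lemma 3.** There is a real, symmetric, $G$-invariant bilinear form $\theta$ on $\mathfrak g$ such that, for spatial one-forms scaled as in (5),

$$
\Omega(A,A')=\frac1{2\pi i}\int_{\mathbb R^2}\theta(A\wedge A')+O(1/\ell). \tag{13}
$$

The form depends only on $D$ and the charges. For the model (4), $\theta(X,Y)=-\mathrm{Ch}\,\operatorname{tr}(XY)$, where $\mathrm{Ch}$ is the Chern number of $P$.

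No translation invariance is assumed in (13). The coefficient is a spatial average of the many-body Kubo double commutator, familiar from Hamiltonian systems [15,16]. Supplemental Material C proves (13) and shows that

$$
\langle V\rangle=-\tfrac12\,\Omega\big(A,\ \dot A-2\,dA_0+[A_0,A]\big)+O(1/\ell\tau), \tag{14}
$$

where $A$ and $d$ are spatial.

Now regard $A$ as a space-time form, with orientation $dt\wedge dx^1\wedge dx^2$, and define

$$
S_{\rm CS}[A]=\frac1{4\pi}\int_{\mathbb R^3}\theta\Big(A\wedge dA+\tfrac13A\wedge[A\wedge A]\Big). \tag{15}
$$

This action depends only on the profile $a$. Separating time and space and integrating by parts gives

$$
S_{\rm CS}=-\frac1{4\pi}\int dt\int_{\mathbb R^2}\theta\big(A\wedge(\dot A-2\,dA_0+[A_0,A])\big).
$$

Therefore $\int\langle V\rangle\,dt=-iS_{\rm CS}+O(1/\ell)$. Since $2/\ell\le\eta$, Eq. (12) becomes $z[A]=e^{iS_{\rm CS}[A]}+O(\eta)$. Inserting this into (7) proves the main result.

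**Theorem 1.** Assume (i)–(iv), and fix profiles $a_\pm$. There is a constant $C$ such that, for all $\ell,\tau\ge1$ and all $\Lambda$ as above,

$$
\Big|Z[A_+,A_-]-e^{iS_{\rm CS}[A_+]-iS_{\rm CS}[A_-]}\Big|\le C\Big(\frac1\tau+\frac\tau{\ell^2}\Big). \tag{16}
$$

For $G=\mathrm U(1)$, replace $A$ by $iA$ with $A$ real, and write $\theta$ for $\theta(i,i)$. With $A_\pm=A_c\pm A_q/2$, the limiting action is

$$
\frac\theta{4\pi}\int(A_c\,dA_q+A_q\,dA_c).
$$

This is the action of [2]. It is linear in the counting field $A_q$, so the limiting Hall current has no noise. If the profiles are multiplied by $\lambda\in[0,1]$, every error in the proof carries a factor $\lambda^2$, apart from a tail that vanishes as $\Lambda\to\mathbb Z^2$. The theorem therefore also contains the quadratic response action.

Two standard features of CS theory now hold for the microscopic dynamics. First, two closed flux tubes with fluxes $\Phi_1,\Phi_2$ and linking number $\mathrm{Lk}$ contribute the mutual phase $\exp(i\theta\Phi_1\Phi_2\mathrm{Lk}/2\pi)$ to $Z[A,0]$.

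Second, the quantization argument of [17] applies. Take $G=\mathrm{SU}(N)$, $\theta=-k\operatorname{tr}$, and $A=-dg\,g^{-1}$, where $g$ has degree one and equals $1$ outside a compact set. Gauge covariance gives $z[A]=1$ exactly, whereas $S_{\rm CS}=\pm2\pi k$. Letting $\eta\to0$ shows that $k$ is an integer.

*Limits of the topological theory* – The CS functional has unit modulus. Any loss of modulus is therefore a lower bound on the error in (16).

**Theorem 2.**

(a) Assume (i)–(iv) and $H=0$. Take a profile with $a_0=0$ and $S_{\rm CS}\notin2\pi\mathbb Z$; such profiles exist whenever $\theta\ne0$. There is $c>0$ such that, for all sufficiently small $\eta$,

$$
|Z[\lambda A,0]|\le1-c/\tau\quad\text{for some }\lambda\in[0,1].
$$

(b) Take the model (4) with $N=1$, $\mathrm{Ch}\neq0$ and any admissible $H$. For every profile whose magnetic field is not identically zero, there is $c>0$ such that, for all sufficiently large $\ell$ and all $\tau\ge1$,

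$$
|Z[A,0]|\le e^{-c\tau/\ell^2}.
$$

The proofs are in Supplemental Material E. Part (a) says that a nonzero Hall response forces a loss of order $1/\tau$ in every purely dissipative model. Its proof is in the spirit of kinetic uncertainty relations [18], and losses of this order are known from adiabatic transport of dark spaces [19]. Part (b) says that a magnetic field frustrates the jump operators (4). For that model, $Z[A,0]\to0$ when $\tau\gg\ell^2$, so slower driving eventually destroys the CS form.

*Conclusions and Outlook* – Chern-Simons theory is the exact scaling limit of dark-state dynamics for $1\ll\tau\ll\ell^2$. The only gap it needs is that of $\sum_\alpha L_\alpha^\dagger L_\alpha$. The theory is compatible with diffusion and with a possible instability because, with probability at least $|z|^2=1-O(\eta)$, the entire protocol produces no jump.

The theorem concerns $Z$ itself. It does not control derivatives of $Z$ at finite field, which may be dominated by rare trajectories. Nor does it describe the stationary state in a permanent field, mixed stationary states, or edges. The hypotheses do not exclude topological order, but we have not constructed a fractional example.

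## Supplemental material

### A. Locality and the Ward identity

Let $\mathcal A_{x,r}$ be the algebra of even operators on the disc of radius $r$ about $x$. Define

$$
\|O\|_{x,n}=\|O\|+\sup_{r\ge0}(1+r)^n\operatorname{dist}(O,\mathcal A_{x,r}).
$$

We say that $O$ has *size* $\varepsilon$ at $x$ if $\|O\|_{x,n}\le C_n\varepsilon$ for every $n$, with $C_n$ independent of $x,t,\ell,\tau,\Lambda$. We use two standard facts.

**(L1)** If $O$ and $O'$ have sizes $\varepsilon$ at $x$ and $\varepsilon'$ at $y$, then $[O,O']$ has size $\varepsilon\varepsilon'(1+|x-y|)^{-p}$ at $x$, for every $p$. For $x=y$, the product has size $\varepsilon\varepsilon'$. Both statements follow by approximating the operators on discs. In particular, commutators with formal sums of polynomially growing terms converge.

**(L2)** Sizes are preserved by conjugation with $W_x$, by the map $\mathcal R$, and by conjugation with $e^{\lambda T}$ for $|\lambda|\le1$. Here $T$ is any sum of anti-Hermitian terms of bounded size.

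The first statement in (L2) holds because $W_x$ acts site by site. The others follow from Lieb-Robinson bounds for spins and even fermionic operators [20]. These give polynomial growth in $s$ of $\|e^{iKs}Oe^{-iKs}\|_{x,n}$, while $f$ has finite absolute moments of all orders. For $T$ they give arbitrary polynomial decay on bounded time intervals.

Introduce the weight $\varpi(x)=(1+|x|/\ell)^{-3}$. It satisfies

$$
\varpi(y)\le(1+|x-y|)^3\varpi(x),\qquad\sum_x\varpi(x)\le C\ell^2 .
$$

We write $O_x=\mathcal O(\varepsilon)$ if $O_x$ has size $\varepsilon\varpi(x)$ at $x$. For such a family and $O=\sum_xO_x$,

$$
\|O\|\le C\ell^2\varepsilon,\qquad\|(1-\Pi)OD\|\le C\ell\varepsilon . \tag{A1}
$$

For the second bound, note that $L_\alpha OD=[L_\alpha,O]D$ and $[L_\alpha,O]=\mathcal O(\varepsilon)$. Then apply (3), which extends to these operators by approximation.

If $|A(\xi)|\le\varepsilon(1+|\xi-x|)^p$ for all $\xi\in\mathbb R^2$, then $T_x[A]$ has size $\varepsilon$ at $x$, by (L1) and (L2). Let $A(x)$ denote the constant one-form equal to $A$ at $x$. For the fields (5),

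$$
T_x[A]=\mathcal O(\ell^{-1}),\qquad T_x[A-A(x)]=\mathcal O(\ell^{-2}). \tag{A2}
$$

For constant $X$, condition (ii) gives

$$
[Q(X),T_x[A]]=T_x\big[[X,A]\big]. \tag{A3}
$$

By (10), the anti-Hermitian operator $\bar Q(X)=Q(X)+T[dX]$ annihilates $D$ when $X$ has compact support. For linear $X$, insert a smooth cutoff and remove it using (L1). For every quasi-local $O$ this gives

$$
\langle[\bar Q(X),O]\rangle=0,\qquad\text{and}\qquad[\bar Q(X),O]D=0\ \text{ if }\ OD=0 . \tag{A4}
$$

Finally, suppose $H$ is symmetric and local but only leaves the state stationary. Following an idea of Kitaev [21], replace $h_x$ by

$$
h_x-\langle h_x\rangle-\mathcal R([K,h_x])+\mathcal R([k_x,H]).
$$

The last two terms cancel in the sum over $x$. The first three together annihilate $D$. So does the fourth, because stationarity and $k_xD=0$ imply $[k_x,H]D=0$. Minimal coupling is then applied to the regrouped terms.

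### B. Departure from the dark state

*Proof of Lemma 2.* Let $O$ be $h_x$ or a jump operator at $x$. Put $O_\lambda=e^{-\lambda T}O[\lambda A]e^{\lambda T}$ for $0\le\lambda\le1$. It has size one at $x$, and $\partial_\lambda O_\lambda=[\zeta_\lambda,O_\lambda]$, where

$$
\zeta_\lambda=-T[A]+e^{-\lambda T}Q(Y_\lambda)e^{\lambda T},\qquad Y_\lambda(y)=(\partial_\lambda w_{yx})w_{yx}^{-1}=-\int_x^y\mathrm{Ad}(w_{y\xi})A(\xi).
$$

The Wilson lines here are those of $\lambda A$.

Let $X(y)=-A_i(x)(y-x)^i$, so that $\bar Q\equiv\bar Q(X)=Q(X)-T[A(x)]$. Taylor's theorem and $|\mathrm{Ad}(w_{y\xi})-1|\le C|y-x|/\ell$ give

$$
|Y_\lambda(y)-X(y)|\le C\ell^{-2}\varpi(x)(1+|y-x|)^5 .
$$

Now write

$$
\zeta_\lambda-\bar Q=-T[A-A(x)]+e^{-\lambda T}Q(Y_\lambda-X)e^{\lambda T}+\big(e^{-\lambda T}Q(X)e^{\lambda T}-Q(X)\big).
$$

Each of the three expressions is a sum over $y$ of terms of size $\ell^{-2}\varpi(x)(1+|y-x|)^5$ at $y$. For the third, use that conjugation by $e^{\lambda T}$ changes $q_y$ by an operator of size $1/\ell$. The terms of $\bar Q$ have size $\ell^{-1}\varpi(x)(1+|y-x|)$.

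It follows from (L1) that $O_\lambda-O=\mathcal O(\ell^{-1})$. Integrating the differential equation once more gives

$$
O_\lambda=O+\lambda[\bar Q,O]+O'_\lambda,
$$

$$
O'_\lambda=\int_0^\lambda d\lambda'\Big([\bar Q,O_{\lambda'}-O]+[\zeta_{\lambda'}-\bar Q,O_{\lambda'}]\Big)=\mathcal O(\ell^{-2}).
$$

By (A4), $O_\lambda-O'_\lambda$ annihilates $D$. This proves the bounds on $\tilde L_\alpha D$ and $\tilde h_xD$.

For $O=h_x$, the operator $O_\lambda-O'_\lambda$ is also Hermitian, so all its commutators have zero expectation. Using (A4) again,

$$
\partial_\lambda\langle O_\lambda\rangle=\langle[\zeta_\lambda-\bar Q,O_\lambda]\rangle=\langle[\zeta_\lambda-\bar Q,O'_\lambda]\rangle=O\big(\ell^{-4}\varpi(x)\big).
$$

Since $\langle O_0\rangle=0$, the last claim follows. ∎

*Proof of (12).* Put $\epsilon=1/\tau+1/\ell$, $\nu=\langle V+i\tilde H\rangle$ and $J=V+i\tilde H-\nu$. The number $\nu$ is imaginary.

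By (11), $V-Q(A_0)$ is a sum of terms $\mathcal O(1/\ell\tau)$. By (10), $Q(A_0)D=-T[dA_0]D$, and the terms of $T[dA_0]$ are also $\mathcal O(1/\ell\tau)$. Together with Lemma 2, this gives

$$
JD=\sum_xO_xD,\qquad O_x=\mathcal O(\epsilon/\ell),\qquad\langle O_x\rangle=0 .
$$

Set $R=\sum_x\mathcal R(O_x)$ and $b_\alpha=[L_\alpha,R]=\mathcal O(\epsilon/\ell)$. Then

$$
JD=KRD=\sum_\alpha L_\alpha^\dagger b_\alpha D,
$$

where the sum runs over the whole plane. Hence (8) holds with

$$
r_\alpha=(\tilde L_\alpha-b_\alpha)D,\qquad v=\sum_{\alpha\in\Lambda}(\tilde L_\alpha-L_\alpha)^\dagger b_\alpha D-\sum_{\alpha\notin\Lambda}L_\alpha^\dagger b_\alpha D .
$$

Lemma 2 gives $\sum_\alpha\|r_\alpha\|^2\le C\epsilon^2$. The vector $v$ has three contributions, each of norm at most $C\epsilon/\ell$:

- The first sum has terms $\mathcal O(\epsilon/\ell^2)$, so (A1) bounds its component orthogonal to $D$.
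- Its component along $D$ is $\sum_{\alpha\in\Lambda}\langle\tilde L_\alpha D|b_\alpha D\rangle$, which is at most $C\ell^2\cdot\ell^{-2}\cdot\epsilon/\ell$ in modulus.
- The second sum is bounded using $\sum_{|x|>\ell^3}\varpi(x)\le C$.

Apply Lemma 1 to the no-jump state multiplied by $e^{\int_{t_i}^t\nu}e^{-T}$. Since $T$ vanishes at $t_i$ and $t_f$,

$$
\big|1-z\,e^{\int\nu\,dt}\big|\le C\tau(\epsilon^2+\epsilon/\ell)\le C'\eta .
$$

Finally, $\int|\langle\tilde H\rangle|dt\le C\tau/\ell^2$ by Lemma 2. This proves (12). ∎

### C. Chern-Simons level

*Proof of (13).* Write $\simeq$ for equality up to $O(1/\ell)$, and define the bounded local coefficients

$$
m^{ij}_x(X,Y)=\big\langle\big[T_x[X\,dx^i],\,T[Y\,dx^j]\big]\big\rangle .
$$

In $\langle[T_x[A],T[A']]\rangle$, replace both fields by their values at $x$. By (A2) and (L1), the error is $O(\ell^{-3}\varpi(x))$. Therefore

$$
\Omega(A,A')\simeq\sum_xm_x^{ij}\big(A_i(x),A'_j(x)\big). \tag{C1}
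$$

Fix $X,Y\in\mathfrak g$. For a test function $\varphi\in C_c^\infty(\mathbb R^2)$, put

$$
m_\ell^{ij}[\varphi]=\ell^{-2}\sum_x\varphi(x/\ell)\,m_x^{ij}(X,Y).
$$

For compactly supported $\mathfrak g$-valued functions $X_1,X_2$, the Ward identity gives

$$
\Omega(dX_1,dX_2)=\langle[Q(X_1),Q(X_2)]\rangle=\langle Q([X_1,X_2])\rangle=0 .
$$

With (C1), it follows that all test functions $g_1,g_2$ obey

$$
m_\ell^{ij}[\partial_ig_1\,\partial_jg_2]\simeq0 . \tag{C2}
$$

We may take $g_2$ to be a polynomial, since it can be cut off outside the support of $g_1$.

Apply (C2) to the pairs $(\varphi y^k,y^n)$, $(\varphi y^n,y^k)$ and $(\varphi,y^ky^n)$, where $y^k$ are the coordinates. Adding the first two relations and subtracting the third gives

$$
m_\ell^{kn}[\varphi]+m_\ell^{nk}[\varphi]\simeq0 .
$$

The pairs $(\varphi,y^1)$ and $(\varphi,y^2)$ then give $m_\ell^{12}[\partial_i\varphi]\simeq0$ for $i=1,2$.

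A test function with zero integral is the divergence of a compactly supported smooth vector field. Fixing $\varphi_0$ with unit integral, we obtain

$$
m_\ell^{12}[\varphi]\simeq\kappa_\ell\int\varphi,\qquad\kappa_\ell=m_\ell^{12}[\varphi_0]. \tag{C3}
$$

All errors are uniform on bounded sets of test functions.

For $\ell\le\ell'\le2\ell$, apply (C3) to a dilation of $\varphi_0$. This gives $|\kappa_{\ell'}-\kappa_\ell|\le C/\ell$. Summing over dyadic scales shows that $\kappa_\ell$ has a limit $\kappa(X,Y)$, with $|\kappa_\ell-\kappa|\le C/\ell$.

Set $\theta=2\pi i\kappa$. Expanding the fields in a basis of $\mathfrak g$ turns (C1) into (13). The form $\theta$ is real because $m_x^{ij}$ is imaginary. It is symmetric because $\Omega$ is antisymmetric, and it is invariant by (A3) and the invariance of $D$. ∎

*Independence of the dynamics.* Let $T'$ be another linear, anti-Hermitian family obeying the size estimate above (A2) and the Ward identity (10). A constant form is $dY$ with $Y$ linear. By (A4),

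$$
\langle[O,T[dY]]\rangle=-\langle[O,Q(Y)]\rangle=\langle[O,T'[dY]]\rangle .
$$

The expansion (C1) thus lets us replace $T$ by $T'$ in the second argument of $\Omega$, with error $O(1/\ell)$. Repeating this for the first argument shows that $T$ and $T'$ give the same $\theta$.

*Proof of (14).* Write $Q_0=Q(A_0)$. Taylor's formula with integral remainder, together with (L1) and (L2), gives

$$
V=\dot T-\tfrac12[T,\dot T]+Q_0-[T,Q_0]+\tfrac12[T,[T,Q_0]]+\sum_x\mathcal O(\ell^{-3}\tau^{-1}).
$$

The remainder has norm $O(1/\ell\tau)$, and $\langle\dot T\rangle=\langle Q_0\rangle=0$. The second term contributes $-\frac12\Omega(A,\dot A)$. By (10), the fourth contributes $\Omega(A,dA_0)$.

For the fifth term, freeze $A_0$ at the site $x$ in $[Q_0,T_x[A]]$ and use (A3):

$$
[T,Q_0]=-T\big[[A_0,A]\big]+\sum_x\mathcal O(\ell^{-2}\tau^{-1}).
$$

The fifth term therefore contributes $-\frac12\Omega(A,[A_0,A])+O(1/\ell\tau)$. Adding the contributions proves (14). ∎

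### D. The lattice model

*Parent gap.* Fix $\mu$ and put $p=\bar P_{\mu\mu}$. There are canonical fermion modes $c_\sigma,d_\sigma$ such that $l_{\mu\sigma}=\sqrt p\,c_\sigma$ and $\psi_{\mu\sigma}=\sqrt p\,c_\sigma+\sqrt{1-p}\,d_\sigma$. Then

$$
L_{\mu,1}=p\,\hat n+\sqrt{p(1-p)}\sum_\sigma d_\sigma^\dagger c_\sigma,\qquad\hat n=\sum_\sigma c_\sigma^\dagger c_\sigma .
$$

The second term lowers $\hat n$ by one. If $L_{\mu,1}\phi=0$, the component of $\phi$ with the largest $\hat n$ must therefore have $\hat n=0$. Thus $\ker L_{\mu,1}=\ker\hat n$.

These operators belong to the finite-dimensional algebra of $2N$ modes, so $L_{\mu,1}^\dagger L_{\mu,1}\ge\Delta\,\hat n$ for some $\Delta>0$. The same argument applies to $L_{\mu,2}$ with particles and holes exchanged. As $p$ takes finitely many values, one $\Delta$ works for all $\mu$:

$$
\sum_{j=1,2}L_{\mu,j}^\dagger L_{\mu,j}\ge\Delta\sum_\sigma\big(l_{\mu\sigma}^\dagger l_{\mu\sigma}+\bar l_{\mu\sigma}\bar l_{\mu\sigma}^{\,\dagger}\big). \tag{D1}
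$$

Summed over $\mu$, the right side is $\Delta$ times the number of particles in $\bar P$ plus the number of holes in $P$. This is at least $\Delta(1-\Pi)$, which proves (iv).

*Level.* Define $P'[A]_{yx}=(\int_x^yA)P_{yx}$ and $T'[A]=-\psi^\dagger[P'[A],P]\psi$. Since $P'[dX]=[X,P]$, this local family satisfies (10). By Section C, it may be used to compute $\theta$.

Let $\operatorname{tr}_{\rm c}$ be the trace per unit cell, and set

$$
F=\big[[x_1,P],[x_2,P]\big],\qquad\mathrm{Ch}=2\pi i\operatorname{tr}_{\rm c}(PF).
$$

This is the usual Chern number, and the formula fixes its sign. With $\hat x_i=[[x_i,P],P]$, one has $P[\hat x_1,\hat x_2]P=-PFP$. Hence $\kappa(X,Y)=-\operatorname{tr}(XY)\operatorname{tr}_{\rm c}(PF)$, that is, $\theta(X,Y)=-\mathrm{Ch}\operatorname{tr}(XY)$. This completes Lemma 3.

### E. Lower bounds

*Proof of Theorem 2(a).* Let $\mathcal U$ be the propagator of $-K[\lambda A]$. Put $z_\lambda=z[\lambda A]$, $\Psi=\mathcal U(t,t_i)D$ and $\Psi'=\mathcal U(t_f,t)^\dagger D$. With $L_\alpha=L_\alpha[\lambda A]$,

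$$
\partial_\lambda z_\lambda=-\int dt\sum_\alpha\Big(\langle\partial_\lambda L_\alpha\Psi'|L_\alpha\Psi\rangle+\langle L_\alpha\Psi'|\partial_\lambda L_\alpha\Psi\rangle\Big).
$$

Both $\Psi(t_f)$ and $\Psi'(t_i)$ have norm at least $|z_\lambda|$. As in Lemma 1, both $\int\sum_\alpha\|L_\alpha\Psi\|^2$ and $\int\sum_\alpha\|L_\alpha\Psi'\|^2$ are therefore at most $1-|z_\lambda|$.

Also $\partial_\lambda L_\alpha=\mathcal O(1/\ell)$, so $\int\sum_\alpha\|\partial_\lambda L_\alpha\|^2\le C\tau$. The Cauchy-Schwarz inequality and integration over $\lambda$ give

$$
|z_1-1|^2\le C\tau\max_{0\le\lambda\le1}\big(1-|z_\lambda|\big).
$$

By Theorem 1, the left side tends to $|e^{iS_{\rm CS}}-1|^2>0$ as $\eta\to0$. ∎

*Proof of Theorem 2(b).* Let $P^A_{yx}=w_{yx}P_{yx}$ and $\bar P^A=1-P^A$. These matrices are Hermitian and uniformly bounded, by Schur's test. In this proof $l$ and $\bar l$ denote the gauged operators $l=\bar P^A\psi$ and $\bar l=P^A\psi$. Inequality (D1) still holds, because gauging conjugates both sides by $W_x$.

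The gauged operators obey

$$
\{l_{\mu'},\bar l_\mu^{\,\dagger}\}=\Gamma_{\mu'\mu},\qquad\Gamma=P^A-(P^A)^2 .
$$

Restrict $\Gamma$ to orbitals in $\Lambda$. For any unit vector $\phi$,

$$
\begin{aligned}
\|\Gamma\|_{\rm HS}^2&=\sum_{\mu',\mu}\overline{\Gamma_{\mu'\mu}}\,\langle\phi|\,l_{\mu'}\bar l_\mu^{\,\dagger}+\bar l_\mu^{\,\dagger}l_{\mu'}\,|\phi\rangle\\
&\le C\|\Gamma\|_{\rm HS}\Big(\sum_\mu\|l_\mu\phi\|^2+\|\bar l_\mu^{\,\dagger}\phi\|^2\Big)^{1/2}.
\end{aligned}
$$

We used Cauchy-Schwarz and the fact that a linear combination of the $l_\mu$, or of the $\bar l_\mu^{\,\dagger}$, has norm at most $C$ times the Euclidean norm of its coefficients. With (D1), this gives $K[A]\ge c\|\Gamma\|_{\rm HS}^2$.

Let $\Phi$ be the flux through the triangle $(x,y,x')$. Since $P^2=P$,

$$
\Gamma_{x'x}=w_{x'x}\sum_yP_{x'y}P_{yx}\big(1-e^{-i\Phi}\big).
$$

To leading order, $\Phi=\frac12B(x)\,(y-x)\wedge(x'-y)$. The exponential decay of $P$ controls the remainder, so

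$$
\Gamma_{x'x}=-\tfrac i2B(x)\,w_{x'x}F_{x'x}+O\big(\ell^{-3}\varpi(x)e^{-c|x'-x|}\big).
$$

It follows that

$$
\|\Gamma\|_{\rm HS}^2\ge\tfrac14\operatorname{tr}_{\rm c}(F^\dagger F)\int B^2d^2x-C\ell^{-3}.
$$

By Cauchy-Schwarz, $\operatorname{tr}_{\rm c}(F^\dagger F)\ge\mathrm{Ch}^2/(4\pi^2\operatorname{tr}_{\rm c}P)$.

The remaining terms of $M[A]$ are anti-Hermitian, so the no-jump norm decays at least at the rate $c\|\Gamma\|_{\rm HS}^2$. Thus

$$
|z[A]|\le\exp\Big(-c\,\mathrm{Ch}^2\int B^2\,d^2x\,dt+C\tau/\ell^3\Big).
$$

The integral is a positive constant times $\tau/\ell^2$, and it dominates for large $\ell$. ∎
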